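\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\begin{center}
{\LARGE\bf A short proof of convergence\\[2mm] for the Sasaki-Ricci flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using only classical estimates for the Monge-Amp\`ere equation, we reprove the theorem of Collins and Jacob that the Sasaki-Ricci flow converges exponentially fast on a Sasaki-Einstein manifold whose transverse holomorphic structure has no continuous automorphisms.
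\end{abstract}

\section{Introduction}

Sasaki-Einstein metrics are the odd dimensional counterparts of K\"ahler-Einstein metrics on Fano manifolds, and in both settings one expects the Ricci flow to find such a metric whenever there is one. For Fano manifolds this was announced by Perelman and proved by Tian and Zhu \cite{TZ}. The Sasaki-Ricci flow was introduced by Smoczyk, Wang and Zhang \cite{SWZ}, and its convergence was established by Collins and Jacob \cite{CJ}. Write $\Aut^0(S)$ for the identity component of the group of automorphisms of the transverse holomorphic structure. The purpose of this note is to give a short proof of their theorem:

\begin{Theorem}\label{main}
Let $(S,\xi,\eta,g_0)$ be a compact Sasaki manifold which admits a Sasaki-Einstein metric $g_{SE}$, and suppose that $\Aut^0(S)=\{e\}$. Then the Sasaki-Ricci flow starting at $g_0$ converges exponentially fast in $C^\infty$ to a Sasaki-Einstein metric.
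\end{Theorem}

The proof in \cite{CJ} draws on four substantial results: the Sasaki version of Perelman's estimates \cite{C1}, a Sobolev inequality uniform along the flow \cite{C2}, a convergence criterion \cite{C3}, and a Moser-Trudinger inequality \cite{XZ}. In the K\"ahler case, Guo, Phong and Sturm \cite{GPS} and Jian and Shi \cite{JS} later found shorter arguments which still assume Perelman's estimates, while weak convergence was obtained without them in \cite{BBEGZ}. The closest earlier work is that of Klemyatin \cite{K}, who proves smooth convergence in the K\"ahler case without assuming Perelman's estimates. He takes the Moser-Trudinger inequality as given, bounds the potential by an Alexandrov-Bakelman-Pucci argument, and then recovers Perelman's bounds by way of a gradient estimate and a diameter theorem of Y. Li.

We assume none of these results, and need no preliminary control of the diameter, scalar curvature or Sobolev constant of the evolving metric. Instead, two applications of the maximum principle show that the energy of the potential at time $t$ controls its oscillation at time $t+\log 2$. The energy is in turn controlled by the Moser-Trudinger inequality, of which we give a short proof. In terms of the functionals of Ding and Aubin, recalled in Section \ref{functionals}, it reads:

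\begin{Theorem}\label{MT}
Under the hypotheses of Theorem \ref{main}, there is an $\eps>0$ such that every potential $\phi$ satisfies
\[
F(\phi)\geq \eps J(\phi)-1.
\]
\end{Theorem}

This inequality is due to Tian \cite{T97} and Phong, Song, Sturm and Weinkove \cite{PSSW} in the K\"ahler case, and to Zhang \cite{XZ} in the Sasaki case. As they do, we follow the backward continuity path of Bando and Mabuchi \cite{BM}. The difficulty is to bound this path on an interval whose length is independent of $\phi$. In \cite{PSSW} this is done by smoothing with the Ricci flow, proving a weaker inequality, and bootstrapping. Here it is read off from the spectral gap of the Einstein metric, in Lemma \ref{gap}, by an argument we have not seen elsewhere. The idea that the smoothing property of the flow should help with its long time behavior was put forward by Guedj and Zeriahi \cite{GZ}. Other borrowed arguments are credited where they occur.

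Section 2 lists the classical facts we use and proves two estimates for a single potential. Theorem \ref{MT} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

We refer to \cite{FOW} for background. Let $S$ be connected, of dimension $2n+1$, and put $\kappa=2n+2$. As in \cite{CJ}, the metric $g_{SE}$ has the same Reeb field and transverse holomorphic structure as $g_0$. We take $\omega=\frac\kappa2d\eta_{SE}$ as reference form, so that its transverse Ricci form is $\Ric(\omega)=\omega$. All functions below are basic, that is, invariant under the Reeb flow. Set
\[
P=\{\phi\in C^\infty_B(S)\,:\,\omega_\phi:=\omega+\ddb\phi>0\},\qquad
d\mu_\phi=\frac1V\,\omega_\phi^n\wedge\eta,\qquad
\Delta_\phi=\tr_{\omega_\phi}\ddb ,
\]
where $V=\int_S\omega^n\wedge\eta$, so each $d\mu_\phi$ has mass one. We drop the subscript when $\phi=0$, and write $\|\cdot\|_p$ for the norm of $L^p(d\mu)$. Basic forms can be integrated by parts against $\eta$ as on a K\"ahler manifold. Also, $\Delta_\phi$ is a constant multiple of the Laplacian of a Sasaki metric restricted to basic functions, so linear elliptic theory applies to it.

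After time is multiplied by $\kappa$, the Sasaki-Ricci flow $\dot g^T=\kappa g^T-Ric^T$ becomes $\dot\omega_\phi=\omega_\phi-\Ric(\omega_\phi)$. On potentials this is
\begin{equation}\label{flow}
\dot\phi=\log\frac{d\mu_\phi}{d\mu}+\phi ,\qquad \omega_{\phi(0)}=\tfrac\kappa2\,d\eta .
\end{equation}
The initial potential exists by the transverse $\partial\dbar$-lemma \cite{EK}, and the solution exists for all $t\geq0$ by \cite{SWZ}. Adding $ce^t$ to $\phi$ gives another solution with the same metrics.

We use the following classical facts, none of which depends on the Einstein condition or on $\Aut^0(S)$.

\begin{enumerate}
\item[(A)] \emph{The H\"ormander-Tian estimate} \cite{T87}. There are $\alpha,C>0$ such that $\int_Se^{\alpha(\sup\phi-\phi)}d\mu\leq C$ and $\sup\phi\leq\int_S\phi\,d\mu+C$ for all $\phi\in P$. (As in the K\"ahler case, the second bound is Green's formula with $\Delta\phi>-n$. The first then follows from \cite[Theorem 4.4.5]{H} in finitely many foliation charts.)

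\item[(B)] \emph{The transverse Calabi-Yau theorem and its estimates} \cite{Y,EK}. For each smooth $\rho>0$ with $\int_S\rho\,d\mu=1$ there is a $\psi\in P$ with $d\mu_\psi=\rho\,d\mu$. Moreover, if $d\mu_\psi=e^{f-s\psi}d\mu$ with $s\in[0,1]$ and $f$ in a bounded subset of $C^\infty_B(S)$, then a bound for $\|\psi\|_\infty$ implies a bound for each $\|\psi\|_{C^k}$.

\item[(C)] \emph{The parabolic Aubin-Yau and Calabi estimates} \cite{Cao,ShW}. Along \eqref{flow},
\[
(\partial_t-\Delta_\phi)\log\tr_\omega\omega_\phi\leq 1+B\tr_{\omega_\phi}\omega ,
\]
where $B\geq 0$ depends only on $\omega$. If $C^{-1}\omega\leq\omega_\phi\leq C\omega$ for all $t$, then all derivatives of $\omega_\phi$ are bounded uniformly in $t$. (Both statements are local, so they apply in foliation charts. The second is \cite[Corollary 1.2]{ShW}, used on unit time intervals after rescaling to the unnormalized flow.)
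\end{enumerate}

\subsection{Holomorphic vector fields and the first eigenvalue}

If the transverse gradient $\nabla^{1,0}f$ of a function $f$ is holomorphic, then it comes from a Hamiltonian holomorphic vector field, and so generates automorphisms of the transverse holomorphic structure \cite[Section 4]{FOW}. As in \cite[Section 2.1]{CJ}, the hypothesis $\Aut^0(S)=\{e\}$ thus forces $f$ to be constant.

Let $\lambda_1(\omega_\phi)$ be the first positive eigenvalue of $-\Delta_\phi$ on basic functions. If $f$ is a corresponding eigenfunction and $X=\nabla^{1,0}f$, then Bochner's formula reads
\[
\lambda_1\int_S|X|^2d\mu_\phi=\int_S|\dbar X|^2d\mu_\phi+\int_S Ric^T(X,\bar X)\,d\mu_\phi .
\]
Since $\dbar X\neq0$, we conclude that
\begin{equation}\label{eigen}
\Ric(\omega_\phi)\geq s\,\omega_\phi\quad\Longrightarrow\quad\lambda_1(\omega_\phi)>s .
\end{equation}
This is the only way in which the hypothesis on $\Aut^0(S)$ enters.

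\subsection{Energy functionals}\label{functionals}

For $\phi\in P$ let $a_j=\frac1V\int_S\phi\,\omega_\phi^j\wedge\omega^{n-j}\wedge\eta$, and define
\[
E=\frac{a_0+\dots+a_n}{n+1},\qquad I=a_0-a_n,\qquad J=a_0-E,\qquad F=-E-\log\int_Se^{-\phi}d\mu .
\]
The last three are unchanged when a constant is added to $\phi$. Integration by parts gives $a_0\geq\dots\geq a_n$, and hence
\begin{equation}\label{IJ}
0\leq I(\phi)\leq(n+1)J(\phi),\qquad I(\phi)\leq(n+1)\Big(E(\phi)-\int_S\phi\,d\mu_\phi\Big).
\end{equation}
It also gives $\frac d{dt}E(\phi_t)=\int_S\dot\phi_t\,d\mu_{\phi_t}$ along any path. On a line segment in $P$ the second derivative is $\int_S\dot\phi_t\Delta_{\phi_t}\dot\phi_t\,d\mu_{\phi_t}\leq0$. Therefore
\begin{equation}\label{concave}
\int_S(\psi-\phi)\,d\mu_\psi\leq E(\psi)-E(\phi)\leq\sup_S(\psi-\phi)\qquad\text{for all }\phi,\psi\in P.
\end{equation}

\subsection{Two estimates for potentials}

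Fix $q=n+1$. The first lemma is Yau's $C^0$ estimate \cite{Y}. We recall the usual proof, since we need the bound to be linear in $\rho-1$.

\begin{Lemma}\label{yau}
If $\psi\in P$ and $d\mu_\psi=\rho\,d\mu$, then $\|\psi-\int_S\psi\,d\mu\|_\infty\leq C\|\rho-1\|_q$, where $C$ depends only on $g_{SE}$.
\end{Lemma}

\begin{proof}
Take any $b>\|\rho-1\|_q$ and put $w=(\psi-\int_S\psi\,d\mu)/b$. The exponent $r=\frac{n+1}n$ conjugate to $q$ is smaller than $\beta=\frac{2n+1}{2n-1}$. For $p\geq2$, multiply
\[
\omega^n-\omega_\psi^n=-\ddb\psi\wedge\sum_{j=0}^{n-1}\omega_\psi^j\wedge\omega^{n-1-j}
\]
by $w|w|^{p-2}$ and integrate by parts. Each term on the right is then nonnegative. Keeping only $j=0$, and using H\"older's inequality on the left, we get
\[
\int_S\big|\partial\big(w|w|^{p/2-1}\big)\big|^2d\mu\leq np\,\|w\|_{pr}^{p-1}.
\]
For $p=2$, the Sobolev and Poincar\'e inequalities of $g_{SE}$ give $\|w\|_{2r}\leq C$. For general $p$, the Sobolev inequality shows that $N_p=\max(1,\|w\|_p)$ satisfies $N_{p\beta}\leq(Cp)^{1/p}N_{pr}$. Iterating over $p=2(\beta/r)^k$ yields $\|w\|_\infty\leq C$.
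\end{proof}

The second lemma is a known form of Skoda's integrability theorem. The proof is a simple case of the auxiliary equation method of Chen and Cheng \cite{CC} and Guo, Phong and Tong \cite[Section 6]{GPT}.

\begin{Lemma}\label{skoda}
For each $p\geq1$ there is a $C_p$ such that $\log\int_Se^{p(\sup\phi-\phi)}d\mu\leq C_p(I(\phi)+1)$ for all $\phi\in P$.
\end{Lemma}

\begin{proof}
Normalize $\sup\phi=-1$. By (A), $M:=\int_S(-\phi)\,d\mu_\phi\leq I(\phi)+C$. By (B) there is a $\psi\in P$ with
\[
d\mu_\psi=\frac{-\phi}{M}\,d\mu_\phi,\qquad\sup\psi=0.
\]
Let $\delta=\min(1,\alpha/p)$. At a minimum point of $\phi-\delta\psi$ we have $\omega_\phi\geq\delta\omega_\psi$, and taking determinants gives $-\phi\leq M\delta^{-n}$ there. Since $\psi\leq0$, it follows that $\phi-\delta\psi\geq-M\delta^{-n}$ on all of $S$. Thus $e^{-p\phi}\leq e^{pM\delta^{-n}}e^{-\alpha\psi}$, and we apply (A) to $\psi$.
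\end{proof}

\section{The Moser-Trudinger inequality}

Fix $\phi\in P$ with $\sup\phi=0$, and consider the following equation for $\psi\in P$:
\begin{equation}\label{path}
d\mu_\psi=e^{-s\psi-(1-s)\phi}d\mu,\qquad 0<s\leq1.
\end{equation}
The next lemma goes back to Bando and Mabuchi \cite{BM} and Ding and Tian \cite{DT}; see \cite{NS,XZ} for the Sasaki case. In our proof Lemma \ref{skoda} takes the place of the usual diameter and Green's function bounds along the path.

\begin{Lemma}\label{BMlemma}
Equation \eqref{path} has a smooth family of solutions $\psi_s$, $0<s\leq1$, with $\psi_1=0$. For every $s$,
\[
L:=\log\int_Se^{-\phi}d\mu\ \leq\ s\big(E(\psi_s)-E(\phi)\big)=:\Theta(s).
\]
\end{Lemma}

\begin{proof}
Any solution has $\Ric(\omega_\psi)=s\omega_\psi+(1-s)\omega_\phi\geq s\omega_\psi$, so the linearization $\Delta_\psi+s$ is invertible by \eqref{eigen}. The implicit function theorem gives a smooth family $\psi=\psi_s$ with $\psi_1=0$ on a maximal interval $(s_0,1]$, where $s_0\geq0$. Differentiating in $s$ gives $(\Delta_\psi+s)\psi'=\phi-\psi$. Hence
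\[
\Theta'=E(\psi)-E(\phi)-\int_S(\psi-\phi)\,d\mu_\psi\geq0,\qquad
\Theta''=\int_S(\Delta_\psi\psi'+s\psi')\,\Delta_\psi\psi'\,d\mu_\psi\geq0,
\]
by \eqref{concave} and \eqref{eigen} respectively.

Let $C_\phi$ denote constants that may depend on $\phi$ but not on $s$. From $\Theta'(s)\leq\Theta'(1)$ and \eqref{IJ} we get $I(\psi)\leq C_\phi$. Both sides of \eqref{path} have mass one and $\phi\leq0$, so $\sup\psi\geq0$. The density in \eqref{path} is therefore at most $C_\phi e^{\sup\psi-\psi}$, and Lemmas \ref{skoda} and \ref{yau} give $\osc\psi\leq C_\phi$. Since $\int_Se^{-s(\psi-\phi)}e^{-\phi}d\mu=1$, the function $s(\psi-\phi)$ takes the value $L$ somewhere. Thus
\begin{equation}\label{limit}
\|s(\psi_s-\phi)-L\|_\infty\leq s\,C_\phi .
\end{equation}
If $s_0>0$, then \eqref{limit} and (B) show that a subsequence of $\psi_s$ converges smoothly to a solution at $s_0$, and the implicit function theorem extends the family. So $s_0=0$. By \eqref{limit} and \eqref{concave}, $\Theta(s)\to L$ as $s\to0$, and the lemma follows from $\Theta'\geq0$.
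\end{proof}

We come to the main point. For $s$ near $1$, a small solution of \eqref{path} has a very small average. Since $(\Delta+s)\psi$ turns out to be nonnegative, this average controls the whole solution.

\begin{Lemma}\label{gap}
There are $\eps,\delta\in(0,1)$, independent of $\phi$, such that no solution of \eqref{path} with $1-\eps\leq s\leq1$ has $\|\psi\|_\infty=\delta$.
\end{Lemma}

\begin{proof}
Suppose that $x:=\|\psi\|_\infty\leq1$ and $\tau:=1-s\leq\tau_0:=\min(\frac12,\frac\alpha q)$. Write $a=\int_S\psi\,d\mu$ and $\rho=e^{-s\psi-\tau\phi}$. Constants in this proof depend only on $g_{SE}$. By convexity, $0\leq e^{-\tau\phi}-1\leq\frac\tau{\tau_0}e^{-\tau_0\phi}$, so (A) gives
\begin{equation}\label{rho}
\|\rho-e^{-s\psi}\|_q\leq C\tau .
\end{equation}
Since $\int_S\rho\,d\mu=1$ and $e^{-s\psi}\leq1-s\psi+x^2$, we deduce that
\[
sa\leq x^2+C\tau .
\]
Next, the inequality $\log\det({\rm Id}+A)\leq\tr A$ gives $\Delta\psi\geq\log\rho\geq-s\psi$. Thus $(\Delta+s)\psi$ is nonnegative, and its integral is $sa$. In particular $0\leq a\leq x$, and
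\[
(\lambda_1(\omega)-1)\,\|\psi-a\|_2^2\leq-\int_S(\psi-a)\,(\Delta+s)\psi\,d\mu\leq2xa .
\]
As $\lambda_1(\omega)>1$ by \eqref{eigen}, it follows that
\begin{equation}\label{L2}
\|\psi\|_2^2\leq Cxa\leq C(x^3+\tau).
\end{equation}
On the other hand, Lemma \ref{yau} and \eqref{rho} give
\[
x\leq a+C\|\rho-1\|_q\leq C\|\psi\|_q+C\tau\leq Cx^{1-2/q}\|\psi\|_2^{2/q}+C\tau ,
\]
so $x\leq C(\|\psi\|_2+\tau)$ by Young's inequality. Together with \eqref{L2} this yields
\[
x^2\leq C_0(x^3+\tau)
\]
for some $C_0\geq1$. Let $\delta=1/(2C_0)$. Then $x=\delta$ forces $\tau\geq\delta^3$, so any positive $\eps<\min(\tau_0,\delta^3)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
We may assume $\sup\phi=0$. The norm $\|\psi_s\|_\infty$ is continuous in $s$ and vanishes at $s=1$. By Lemma \ref{gap} it stays below $\delta$ on $[1-\eps,1]$, so $E(\psi_{1-\eps})\leq1$. Lemma \ref{BMlemma} now gives $L\leq1-(1-\eps)E(\phi)$. Hence
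\[
F(\phi)=-E(\phi)-L\geq-\eps E(\phi)-1\geq\eps J(\phi)-1.\qedhere
\]
\end{proof}

\section{Convergence of the flow}

From now on $\phi=\phi(t)$ solves \eqref{flow}. Write $\Box=\partial_t-\Delta_\phi$ and $T=\tr_{\omega_\phi}\omega$, so that
\begin{equation}\label{box}
\Box\dot\phi=\dot\phi,\qquad\Box\phi=\dot\phi-n+T .
\end{equation}
We have $\dot\phi\leq\phi$ at a spatial maximum of $\phi$, and $\dot\phi\geq\phi$ at a spatial minimum. By the maximum principle,
\begin{equation}\label{nested}
\text{the intervals }\ \big[e^{-t}\inf\phi(t),\ e^{-t}\sup\phi(t)\big]\ \text{ form a decreasing family.}
\end{equation}
Let $h=\dot\phi+\log\int_Se^{-\phi}d\mu$. This is the transverse Ricci potential: $\ddb h=\omega_\phi-\Ric(\omega_\phi)$, and $e^{-h}d\mu_\phi$ is the probability measure proportional to $e^{-\phi}d\mu$. Therefore
\begin{equation}\label{ding}
\frac d{dt}F(\phi)=-\int_S\dot\phi\,(1-e^{-h})\,d\mu_\phi=-\int_Sh\,(1-e^{-h})\,d\mu_\phi\leq0 .
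\end{equation}

The following proposition replaces both Perelman's estimates and the uniform Sobolev inequality. Its test function is adapted from the short time smoothing estimates of \cite{ST,GZ}.

\begin{prop}\label{osc}
For every $t\geq0$, the oscillation of $\phi(t+\log2)$ is bounded by a constant depending only on $g_{SE}$ and an upper bound for $I(\phi(t))$.
\end{prop}

\begin{proof}
After translating time and adding a multiple of $e^t$, we may assume that the given time is $0$ and that $\phi_0=\phi(0)$ has supremum zero. Then $\phi\leq0$ at all later times, by \eqref{nested}. The function
\[
H=(1-e^{-t})\dot\phi-\phi+\phi_0-nt
\]
vanishes at $t=0$, and \eqref{box} gives $\Box H=-\tr_{\omega_\phi}\omega_{\phi_0}<0$. So $H\leq0$. At $t=\log2$ this says $\dot\phi-\phi\leq\phi-2\phi_0+n\log4$, and hence
\[
d\mu_{\phi(\log2)}\leq4^ne^{-2\phi_0}\,d\mu .
\]
Lemma \ref{skoda} bounds $e^{-2\phi_0}$ in $L^q$, and Lemma \ref{yau} completes the proof.
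\end{proof}

The passage from here to convergence follows familiar lines; compare \cite{Cao,ST} for the estimates and \cite{PSSW2,ZZ} for the decay.

\begin{corollary}\label{cor}
If $I(\phi(t))$ is bounded for $t\geq0$, then the flow converges exponentially fast in $C^\infty$ to a Sasaki-Einstein metric.
\end{corollary}

\begin{proof}
Constants in this proof are independent of $t$. By Proposition \ref{osc}, $\osc\phi\leq C$. Choose $c$ in all of the intervals \eqref{nested} and replace $\phi$ by $\phi-ce^t$. Then $\phi(t)$ has a zero for every $t$, so $|\phi|\leq C$.

By \eqref{box} and the arithmetic-geometric mean inequality $T\geq ne^{(\phi-\dot\phi)/n}$,
\[
\Box(\dot\phi-2\phi)\leq2n-\dot\phi,\qquad
\Box(\dot\phi+\phi)\geq2\dot\phi-n+ne^{(\phi-\dot\phi)/n}.
\]
The first right hand side is negative where $\dot\phi$ is large, and the second is positive where $-\dot\phi$ is large. The maximum principle therefore gives $|\dot\phi|\leq C$. By (C), the function $Q=\log\tr_\omega\omega_\phi-(B+1)\phi$ now satisfies $\Box Q\leq C-T$. If $Q$ attains its maximum over $S\times[0,t]$ at a positive time, then at that point $T\leq C$, and so $\tr_\omega\omega_\phi\leq nT^{n-1}e^{\dot\phi-\phi}\leq C$. Thus $Q\leq C$ everywhere. Since $d\mu_\phi/d\mu=e^{\dot\phi-\phi}$ is bounded below, we obtain $C^{-1}\omega\leq\omega_\phi\leq C\omega$. By (C) and elliptic regularity, $\phi$ is bounded in every $C^k$.

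In particular $F(\phi)$ and $h$ are bounded, so \eqref{ding} shows that $\int_Sh^2d\mu_\phi$ is integrable over $[0,\infty)$. Its time derivative is bounded, so it tends to zero, and hence $h\to0$ in $C^\infty$. Every sequence of times tending to infinity thus has a subsequence along which $\omega_\phi$ converges smoothly to a form $\omega'$ with $\Ric(\omega')=\omega'$. Each such limit has $\lambda_1(\omega')>1$ by \eqref{eigen}. Since $\lambda_1$ depends continuously on the metric,
\[
\liminf_{t\to\infty}\lambda_1(\omega_{\phi(t)})>1 .
\]

Let $v=h-\int_Sh\,d\mu_\phi$ and $W=\int_Sv^2d\mu_\phi$. Then $v\to0$ uniformly, and $v$ differs from $\dot\phi$ by a function of $t$ alone. Using \eqref{box} and $\partial_t\,d\mu_\phi=\Delta_\phi v\,d\mu_\phi$, we find a $\gamma>0$ such that for large $t$
\[
\dot W=2W-2\int_S(1+v)\,|\partial v|^2_{\omega_\phi}\,d\mu_\phi
\leq2\big(1-(1-\|v\|_\infty)\lambda_1(\omega_\phi)\big)W\leq-4\gamma W .
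\]
All derivatives of $v$ are bounded, so interpolation gives $\|v\|_{C^k}\leq C_kW^{1/4}\leq C_k'e^{-\gamma t}$. Since $d\dot\phi=dv$, the forms $d\phi(t)$ converge exponentially fast in every $C^k$. So do the forms $\omega_{\phi(t)}$, the contact forms $\eta(t)=\eta+\frac i\kappa(\dbar-\partial)(\phi(t)-\phi(0))$, and the metrics $g(t)=g^T(t)+\eta(t)\otimes\eta(t)$. The limit is a Sasaki metric with $Ric^T=\kappa g^T$, which is the Sasaki-Einstein condition.
\end{proof}

The main theorem is now immediate.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{IJ}, Theorem \ref{MT} and \eqref{ding},
\[
I(\phi(t))\leq(n+1)J(\phi(t))\leq\frac{n+1}\eps\big(F(\phi(0))+1\big)
\]
for all $t\geq0$, so Corollary \ref{cor} applies.
\end{proof}

The same proof covers the extension noted at the end of \cite{CJ}, where $\Aut^0(S)$ may be nontrivial but $g_0$ is invariant under a closed subgroup $G\subset{\rm Stab}(g_{SE})$ with finite centralizer in ${\rm Stab}(g_{SE})$. One works with $G$-invariant functions throughout, and only \eqref{eigen} needs checking. Suppose that $f$ and $\phi$ are invariant and that the $\omega_\phi$-gradient $X$ of $f$ is holomorphic. Then $X$ is the $\omega$-gradient of the invariant function $f-X(\phi)$, which up to a constant lies in $\ker(\Delta+1)$ by \cite[Theorem 5.1]{FOW}. Its real and imaginary parts give Killing fields of $g_{SE}$ commuting with $G$. Hence $X=0$, as required.

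\end{document}
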